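# Exact Threshold and Order-Optimal Throughput of Cooperative Slotted Aloha

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study framed slotted Aloha with randomly placed, cooperating base stations, in the model of Jakovetić, Bajović, Vukobratović and Crnojević. Let $\delta$ be the mean number of stations that hear a user, and $H^\star$ the threshold of the corresponding single-station system. Those authors bounded the threshold load below by $H^\star/(4\delta)$, which guarantees a throughput per station of order $1/\delta$. We show that the threshold equals $H^\star/\delta$, with temporal and with spatio-temporal cooperation. With temporal cooperation, the throughput is indeed of order $1/\delta$. With spatio-temporal cooperation it is of constant order: at every load up to $H^\star/7$, the packet loss ratio tends to zero as $\delta$ grows. Hence, under any coverage requirement, the maximal peak throughput lies between $H^\star/7$ and $1$. We also find the loss exponent in this range of loads, up to a logarithmic factor.

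**Keywords:** Slotted Aloha, successive interference cancellation, base station cooperation, density evolution, bootstrap percolation.

## I. Introduction

We consider the multi-base station slotted Aloha system of [1]. Users and stations are scattered over a region. Each user repeats its packet in several slots, according to a degree distribution $\Lambda$, and is heard by $\delta$ stations on average. With *temporal cooperation*, each station runs successive interference cancellation (SIC) over its own slots. With *spatio-temporal cooperation*, stations also pass decoded packets to their neighbors. The load $G$ and the throughput are measured per station, per slot.

The main result of [1] (Theorem 6 and Corollaries 7 and 8 there) concerns these two decoders. It states that asymptotically all covered users are collected when $G<H^\star/(4\delta)$. Covering a fraction $1-\epsilon$ of the users requires $\delta\ge\ln(1/\epsilon)$, so the resulting guarantee on the maximal peak throughput is
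$$T^\star\ge \frac{H^\star}{4}\,\frac{1-\epsilon}{\ln(1/\epsilon)}.$$
This bound vanishes as the coverage requirement tightens.

We establish the following results.

1. For every $\delta$ and $\Lambda$, the threshold load of both decoders is exactly $G^\star=H^\star/\delta$.
2. With temporal cooperation, the throughput is at most $43/\delta$ for every $\Lambda$, so the factor $1/\ln(1/\epsilon)$ is unavoidable.
3. With spatio-temporal cooperation that factor disappears: $H^\star/7\le T^\star\le1$ for every $\epsilon$. Here $H^\star$ can be made arbitrarily close to one.
4. With spatio-temporal cooperation, $G^\star\le G\le H^\star/7$ and $\delta$ large, the packet loss ratio is $e^{-E}$, where $E$ is of order $\delta(G^\star/G)^{2/3}$ up to a logarithmic factor. At a fixed load, $E=\delta^{1/3+o(1)}$.

We do not determine the best constant in the third result.

We now discuss related work. References [4], [5] introduce SIC into slotted Aloha with one station, and [6] shows that its throughput can approach one. References [2], [3] precede [1]; the threshold bound in [2] is $H^\star/(8e\delta)$. Reference [7] treats directional antennas by approximations and simulation. References [8]–[11] develop density evolution for a fixed, finite set of cooperating receivers, and our Lemma 1 is an instance of their method. We know of no improvement of the bounds in [1] for the random geometric model.

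Several ideas in our proofs come from elsewhere. Lemma 2 adapts the analysis of the $k$-core in [12]. Decoding waves are familiar from spatial coupling [13], [14]. Reference [15] proves that such a wave spreads from a bounded shortened region, by passing from flat fronts to large balls; we make the same passage. Growth from a rare seed is the classical mechanism of bootstrap percolation [16]. References [17], [18] rule out pinned interfaces in a random medium by counting paths. In our system no seed or coupling is designed in, and the front advances one randomly placed station at a time. The main new step is to describe a stalled front as a concave chain of stations, and to count such chains.

**Paper organization.** Section II gives the model, and Section III the decoders. Section IV presents the results, Section V discusses them, and Section VI concludes. The longer proofs are in the supplementary material.

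**Notation.** $\mathbf B(x,s)$ is the closed disk with center $x$ and radius $s$, and $|D|$ is the area of $D$. We write $\Lambda(p)=\sum_s\Lambda_sp^s$ and $\lambda=\Lambda'(1)$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

## II. Model and preliminaries

### A. System model

There are $n$ users $U_i$ and $m$ stations, placed independently and uniformly in the unit square. A station hears the users within distance $r$. A frame has $\tau$ slots. Each user independently draws a degree $s\in\{1,\dots,s_{\max}\}$ with probability $\Lambda_s$, and sends a replica of its packet in each of $s$ distinct, uniformly chosen slots.

In the *asymptotic setting*, $\Lambda$ is fixed, $n,m,\tau\to\infty$, $m\pi r^2\to\delta$ and $n/(\tau m)\to G$, with $\delta,G>0$. All our bounds refer to this setting. Upper bounds are on the limit superior, and lower bounds on the limit inferior.

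**Local picture.** Put the origin at a tagged user and rescale lengths so that the radius becomes $R=\sqrt{\delta/\pi}$. Write $\mathbf B(x)=\mathbf B(x,R)$. A bounded region $D$ then holds $(G|D|+o(1))\tau$ users with high probability. In any bounded window, the stations converge in total variation to a Poisson process $\Phi$ of intensity one. We will prove bounds conditionally on the stations in a window and average them over $\Phi$, using Fatou's lemma.

We use three standard facts about $\Phi$ [19].

- *Mecke formula.* The expected number of ordered tuples $P$ of distinct points of $\Phi$ such that $P\in\mathcal S$ and a region $Z(P)$, disjoint from $P$, contains no point of $\Phi$ is $\int_{\mathcal S}e^{-|Z(P)|}dP$.
- *Harris–FKG inequality.* Increasing events are positively correlated.
- *Ergodicity.* An event invariant under a lattice of translations has probability zero or one.

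### B. Single base station systems

For one station with $H$ users per slot, density evolution [5] gives the decoding probability $\rho(H)=1-\Lambda(p_H)$. Here $p_H$ is the largest root in $[0,1]$ of $p=1-e^{-H\Lambda'(p)}$. The threshold $\sup\{H:\rho(H)=1\}$ is
$$H^\star=\inf_{0<p<1}\frac{-\ln(1-p)}{\Lambda'(p)}.\tag{1}$$
It is positive exactly when $\Lambda_1=0$. If $\Lambda_s$ is proportional to $1/(s(s-1))$ for $2\le s\le s_{\max}$, then (1) gives $H^\star\ge1-1/s_{\max}$; see [6].

### C. Performance metrics

The packet loss ratio is $\mathrm{PLR}=1-\mathbb P(U_i\text{ coll.})$, and the throughput is $T(G)=G\,\mathbb P(U_i\text{ coll.})$. The peak throughput is $T^\bullet(\delta)=\sup_GT(G)$, and
$$T^\star=\sup\{T^\bullet(\delta):\delta\ge\ln(1/\epsilon)\}.$$
A user has no adjacent station with limiting probability $e^{-\delta}$. The threshold load $G^\star(\delta)$ is the supremum of the loads at which $\mathrm{PLR}\to e^{-\delta}$, or zero if there are none.

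## III. Decoding algorithms

A station collects a user when that user is the only uncancelled one it hears in some slot. The decoders of [1] differ in where a collected packet is cancelled.

- *Spatial cooperation:* at all stations, in the same slot.
- *Temporal cooperation:* in all slots, at the same station.
- *Spatio-temporal cooperation:* in all slots, at all stations.

Each decoder runs until it can make no further progress.

**Graph representation of decoding.** Join each user to the (station, slot) pairs at which it is heard. A *stopping set* is a set of users of which no pair hears exactly one. Spatio-temporal cooperation leaves uncollected precisely the largest stopping set, and so does spatial cooperation within its slot. Hence the order of decoding is irrelevant. Removing other users, adding stations, or allowing more cooperation can only help a given user. Each pair collects at most one user, so $T(G)\le1$.

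## IV. Performance analysis

### A. Finite sets of base stations

Let $\Psi$ be a finite set of stations. Its *cells* are the classes of points that have the same nonempty set of adjacent stations.

For $q:\mathbb R^2\to[0,1]$, consider one slot that contains a user at $x$ and a Poisson process of other users with intensity $G\Lambda'(q(\cdot))$. Let $(F_\Psi q)(x)$ be the probability that spatial cooperation among $\Psi$ fails to collect the user at $x$. The map $F_\Psi$ is monotone, and it depends continuously on the mean numbers of users in the finitely many cells. Therefore $F_\Psi^k1$ decreases to a fixed point $q_\Psi=F_\Psi q_\Psi$. Enlarging $\Psi$ can only decrease $q_\Psi$.

**Lemma 1 (Finite network: Upper bound on the loss).** *Spatio-temporal cooperation among $\Psi$ leaves a user at $x$ uncollected with probability at most $\Lambda(q_\Psi(x))$.*

**Lemma 2 (Finite network: Lower bound on the loss).** *Let $D$ be a disk or a square, let $0<p<1$, and let $\Pi$ be a Poisson process of intensity $G\Lambda'(p)$ on $D$. Suppose that for each $x\in D$,*
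$$\mathbb P\big(\text{every }\mathbf B(b),\ b\in\Psi,\text{ contains at least two points of }\Pi\cup\{x\}\big)>p.\tag{2}$$
*Consider a user in the interior of $D$ that lies on no circle $\partial\mathbf B(b)$. Spatio-temporal cooperation among $\Psi$, and any further stations whose disks miss $D$, leaves it uncollected with probability at least $\Lambda(p)$.*

Both proofs are in the supplementary material. Lemma 2 concerns the decoder run to completion, not a bounded number of iterations.

### B. Temporal cooperation

**Theorem 3 (Decoding probability and threshold).** *For every $\delta$ and $\Lambda$, both temporal and spatio-temporal cooperation satisfy*
$$\mathbb P(U_i\text{ coll.})\ge(1-e^{-\delta})\,\rho(\delta G),\qquad G^\star(\delta)=\frac{H^\star}{\delta}.$$

*Proof.* With probability $1-e^{-\delta}$ the tagged user has an adjacent station $b$. For $\Psi=\{b\}$ the two decoders coincide, and $q_\Psi=p_{\delta G}$ on $\mathbf B(b)$. Lemma 1 gives the inequality, and hence $G^\star\ge H^\star/\delta$.

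Now let $\delta G>H^\star$. By (1), some $p\in(0,1)$ satisfies $1-e^{-\delta G\Lambda'(p)}>p$. At most one station in $\mathbf B(0)$ can be farther than $2R$ from all other stations. By the Mecke formula, such a station $b$ exists with probability $\delta e^{-4\delta}$. In that case Lemma 2 applies with $\Psi=\{b\}$ and $D=\mathbf B(b)$. Thus $\mathrm{PLR}\ge e^{-\delta}+\delta e^{-4\delta}\Lambda(p)>e^{-\delta}$. ∎

**Theorem 4 (Temporal cooperation: Peak throughput).** *For every $\delta$ and $\Lambda$,*
$$H^\star\,\frac{1-e^{-\delta}}{\delta}\le T^\bullet(\delta)\le\frac{43}{\delta}.$$

*Proof.* The lower bound follows from Theorem 3.

For the upper bound, let $D\supset\mathbf B(0)$ be the square centered at the origin that consists of $J=9$ squares of side $R/\sqrt2$. Only the stations $\Psi=\Phi\cap D$ can collect the tagged user, and we let them cooperate fully. The disk of each such station contains the small square in which the station lies.

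A small square holds a Poisson number of points of $\Pi$, with mean $\mu=\delta G\Lambda'(p)/(2\pi)$. The probability that some small square holds fewer than two is at most $J(1+\mu)e^{-\mu}<1.22Je^{-\mu/2}$. So (2) holds whenever $1-p\ge1.22Je^{-\mu/2}$.

Let $p_0$ be the supremum of such $p$, or zero if there is none. For $p>p_0$ we have $\Lambda'(p)<\frac{4\pi}{\delta G}\ln\frac{1.22J}{1-p}$. By Lemma 2,
$$T(G)\le G\big(1-\Lambda(p_0)\big)=G\int_{p_0}^1\Lambda'(p)\,dp\le\frac{4\pi}{\delta}\big(1+\ln(1.22J)\big).\tag{3}$$
For $J=9$ this is less than $43/\delta$. ∎

### C. Spatio-temporal cooperation

The threshold is set by isolated stations, which are rare when $\delta$ is large. Our main theorem shows that spatio-temporal cooperation keeps working far above it.

**Theorem 5 (Spatio-temporal cooperation: Packet loss ratio).** *Let $\Lambda_1=0$ and $\omega=G/G^\star(\delta)\ge1$.*

*(a) There are absolute constants $c>0$ and $\delta_0$ such that, for $\delta\ge\delta_0$ and $G\le H^\star/7$,*
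$$\mathrm{PLR}\le\exp\big(-c\,\delta\,\omega^{-2/3}\big).$$

*(b) There is a constant $C_\Lambda$, depending only on $\Lambda$, such that for all $\delta$ and all $\omega\ge1$,*
$$\mathrm{PLR}\ge\Lambda(\tfrac12)\exp\big(-C_\Lambda\,\delta\,\omega^{-2/3}(1+\ln\omega)^{2/3}\big).$$

The proof is in the supplementary material; we comment here on its structure. A station can finish decoding once the uncleared part of its disk has area less than $a=H^\star/G$. When $\omega>1$, no station starts in this position. However, rare dense clusters of stations clear a region, and the cleared region then grows by caps of area less than $a$. Such caps have depth of order $(a^2/R)^{1/3}$. A ring of that thickness and of radius comparable to $R$ has area of order $(\delta a^2)^{1/3}=\delta\omega^{-2/3}$. The exponent in the theorem is the cost of finding no station in such a ring.

**Corollary 6 (Spatio-temporal cooperation: Peak throughput).** *For every $\epsilon\in(0,1)$,*
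$$H^\star/7\le T^\star\le1.$$
*Moreover, $T^\bullet(\delta)\ge cH^\star$ for all $\delta>0$.*

*Proof.* We may assume $H^\star>0$ and $\delta_0\ge7$. At $G=H^\star/7$ we have $\omega=\delta/7$. Theorem 5(a) then gives $T^\bullet(\delta)\ge(1-e^{-c\delta^{1/3}})H^\star/7$ for $\delta\ge\delta_0$. Letting $\delta\to\infty$ proves the first claim. For $\delta<\delta_0$, the second claim follows from Theorem 3. ∎

## V. Discussion

**The and-or-tree estimate.** Reference [1] proposes a heuristic for spatio-temporal cooperation. For $\Lambda_2=1$ it starts from $q_1=1$ and iterates
$$p_k=1-e^{-2\delta Gq_k},\qquad q_{k+1}=p_k\,e^{-\delta(1-p_k^2)}.$$
It estimates the decoding probability by $1-e^{-\delta(1-p_k^2)}$ for large $k$.

Fix $G$ and let $\delta$ be large. If $q_k\ge1/2$, then $1-p_k\le e^{-\delta G}$, and $1-q_{k+1}\le(1+2\delta)e^{-\delta G}\le1/2$. By induction the estimate is at most $2\delta e^{-\delta G}$, which tends to zero. For $G\le1/14$, the true decoding probability tends to one. So the heuristic is not asymptotically exact. Also, by Theorem 3, the distributions that maximize the true threshold are the single-station ones, for every $\delta$.

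**Size of the network.** The proof of (3) applies to any decoder that uses only the stations in a block of $J$ small squares around the user. Constant throughput therefore requires cooperation over an area exponential in $\delta$. Theorem 5 takes $m\to\infty$ first, and our values of $c$ and $\delta_0$ are very poor. It is a scaling law, not a prediction for small deployments.

**Open questions.** We do not know whether the peak throughput, optimized over $\Lambda$, tends to one as $\delta\to\infty$. We have not closed the logarithmic gap in Theorem 5. Our argument needs $\Lambda_1=0$, so it does not cover spatial cooperation alone.

## VI. Conclusion

We found the exact threshold load of cooperative slotted Aloha and showed that it does not govern the throughput. Temporal cooperation delivers order $1/\delta$ packets per station and slot. Spatio-temporal cooperation delivers a constant number, with a loss ratio that vanishes as the coverage overlap grows.

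## Supplementary material

### A. Proof of Lemma 1

Only the users in $\Omega=\bigcup_{b\in\Psi}\mathbf B(b)$ matter. Join each of them to its slots. For fixed $k$, the depth-$2k$ neighborhood of the tagged user converges in total variation to a random tree. In this tree the children of a slot are a Poisson set of users, and those with $s-1$ child slots have intensity $Gs\Lambda_s$ on $\Omega$.

Declare the users at depth $2k$ unresolved. Working upward, declare a user resolved if spatial cooperation collects it in one of its child slots, after the resolved children of that slot are cancelled. Every resolved user is collected by the actual decoder.

Suppose each child slot of a user at $x'$ fails independently with probability $q(x')$. Then the unresolved children of the slot above form a Poisson process of intensity $G\sum_ss\Lambda_sq^{s-1}=G\Lambda'(q)$. By induction, each slot of the tagged user fails independently with probability $(F_\Psi^k1)(x)$. The loss probability is thus at most $\Lambda((F_\Psi^k1)(x))+o(1)$. Let $k\to\infty$. ∎

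### B. Proof of Lemma 2

Delete all users outside $D$, which can only help, and ignore uncovered users, who are never collected. The *type* of a user, or of a replica, consists of its cell and its degree $s$. Up to null sets there are finitely many types, each with order $\tau$ users. Condition on these numbers.

The probability in (2) depends on $x$ only through its cell, so it exceeds some fixed $p'>p$. Choose $p_1>p$ with $p_1^s<p^{s-1}p'$ for all $s\le s_{\max}$.

Let all replicas choose their slots independently. The true model is this one conditioned on no user repeating a slot, an event of probability bounded away from zero. So it suffices to prove a high-probability statement in the new model. There we may first place the replicas in slots, and then group those of each type into users by a uniformly random partition.

We reveal the partition during decoding. Give the replicas independent labels, uniform on $(0,1)$. In one step, choose a replica that is alone in its slot at some station, without looking at labels. Delete it. Then delete, as its *siblings*, the $s-1$ remaining replicas of its type with the largest labels.

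Let $\theta_j$ be the label of the last deleted sibling of type $j$, initially one. Given the past, the remaining labels of type $j$ are independent and uniform on $(0,\theta_j)$. Hence the siblings are chosen uniformly, as required.

Let $x_j$ be the remaining fraction of type $j$. Deleting a sibling from among $A$ replicas multiplies $\theta_j$ by $e^{-E/A}$, where $E$ is an independent standard exponential variable. Of every $s$ deletions of this type, $s-1$ are sibling deletions. By Kolmogorov's maximal inequality, with high probability
$$\theta_j=x_j^{(s-1)/s}+o(1)\quad\text{uniformly while }x_j\ge p^s.\tag{4}$$

Call a replica *low* if its label is below $p^{s-1}$. The low replicas in a slot converge in law to $\Pi$. Call a low replica *protected* if every station of $\Psi$ hears at least two low replicas in its slot. Resampling one replica affects only two slots, so the number of protected replicas of a type has variance $O(\tau)$, by the Efron–Stein inequality. By (2), with high probability a fraction at least $p^{s-1}p'$ of each type is protected.

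As long as no low replica has been deleted as a sibling, no protected replica has been deleted at all. Indeed, the first one to be deleted would have to be alone in its slot at some station.

Suppose that some $x_j$ falls below $p_1^s$, and consider the first step at which this happens. By (4), every type with $s\ge2$ then has $\theta_j\ge p_1^{s-1}-o(1)>p^{s-1}$. So no low replica has been deleted as a sibling, and every type has $x_j\ge p^{s-1}p'>p_1^s$. This is a contradiction.

Hence a fraction at least $p^s$ of each type is never collected. The lemma follows by symmetry among the users of a type. ∎

### C. Proof of Theorem 5(a)

Put $a=H^\star/G=\delta/\omega$, so that $7\le a\le\delta$. Define the *cleared set*
$$K=\bigcup_{M>0}\{x:\ q_{\Phi\cap\mathbf B(0,M)}(x)=0\}.$$
The union is increasing in $M$, and $K$ is increasing in $\Phi$. By Lemma 1,
$$\mathrm{PLR}\le\mathbb P(0\notin K).\tag{5}$$

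**Lemma 7 (Local rule).** *If $b\in\Phi$ and $|\mathbf B(b)\setminus K|<a$, then $\mathbf B(b)\subset K$.*

*Proof.* Choose a finite $\Psi\subset\Phi$ containing $b$ such that $q_\Psi$ vanishes on $\mathbf B(b)$ outside a set of area $a'<a$. Let $\bar q$ be the maximum of $q_\Psi$ on $\mathbf B(b)$. A user who is alone in $\mathbf B(b)$ is collected, and $\Lambda'(0)=0$. So the fixed point equation gives $\bar q\le1-e^{-Ga'\Lambda'(\bar q)}$. Since $Ga'<H^\star$, (1) forces $\bar q=0$. ∎

**Lemma 8 (Seeds).** *For every $M>R$, $\mathbb P(\mathbf B(0,M)\subset K)>0$.*

*Proof.* Let $D=\mathbf B(0,M+R)$ and $\epsilon_0=1/((G\lambda)^2|D|)$. Let $\Psi$ consist of $k$ independent uniform points in a large disk $\mathbf B(0,M'')$, and put $\Psi_0=\Psi\cap\mathbf B(0,M)$. We claim that, for suitable $M''$ and $k$, the following hold together with positive probability:

(i) the disks of $\Psi_0$ cover $\mathbf B(0,M)$, and each cell of $\Psi_0$ has area at most $1/(2G\lambda)$;

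(ii) $\int_DF_\Psi1<\epsilon_0$.

For (i), let $x\ne x'$ be interior points of $D$. The circle $\partial\mathbf B(x)$ passes through the interior of $\mathbf B(0,M)$. So there is a nonempty open set of positions in $\mathbf B(0,M)$ adjacent to exactly one of $x,x'$. As $k\to\infty$, the measure of the pairs in $D\times D$ not separated by $\Psi_0$ therefore tends to zero almost surely. This measure bounds the squared area of every cell. Coverage also holds eventually, so the probability of (i) tends to one.

For (ii), let $\Pi$ be a Poisson process of intensity $G\lambda$. Fix finitely many disjoint disks of radius $R$ outside $D$. Take so many that, with probability at least $1-\epsilon_0/(3|D|)$, one of them misses $\Pi$. Call its center $o$. Let $\mathbf B(0,M')$ contain all the centers, and put $M''=2M'+M+R$.

Given $x\in D$, visit the points of $\Pi\cup\{x\}$ in order of increasing distance from $o$, up to $x$. These distances are almost surely distinct, and they exceed $R$. When a point $u$ is visited, consider the disk of radius $R$ that is internally tangent at $u$ to the circle through $u$ centered at $o$. It contains no later point. So a nonempty open set of positions in $\mathbf B(0,M'')$ hears $u$ and no later point.

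For large $k$, $\Psi$ meets all of these finitely many open sets, and spatial cooperation collects $x$. Hence $\limsup_k\mathbb E\int_DF_\Psi1\le\epsilon_0/3$. By Markov's inequality, (ii) has probability at least $1/2$ for large $k$. This proves the claim.

Now assume (i) and (ii). Let $\Omega_0\subset D$ be the union of the disks of $\Psi_0$, and put
$$\bar q=\max_{\Omega_0}q_\Psi,\qquad \nu=\int_{\Omega_0}G\Lambda'(q_\Psi).$$
Since $\Lambda'(p)\le\lambda p$ and $q_\Psi\le F_\Psi1$, (ii) gives $\nu<1/(G\lambda|D|)$.

Within one slot, $\Psi_0$ can fail on a user in $\Omega_0$ only if another user lies in the same cell, or at least two others lie in $\Omega_0$. By (i), $\bar q\le\bar q/2+\nu^2/2$. Thus $\bar q\le\nu^2$ and $\nu\le G\lambda|D|\nu^2$. It follows that $\nu=0$ and $\bar q=0$.

Finally, with positive probability $\Phi$ has exactly $k$ points in $\mathbf B(0,M'')$, and they are then distributed as $\Psi$. ∎

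For the growth step, set $L=10^{-4}R$, $\eta=10^{-12}R$ and $\kappa=1.001/R$. Besides the coordinates $(x,y)$, we use $(x,z)$ with $z=y-\kappa x^2/2$. This change of coordinates preserves area. Define
$$K_0=\{|x|\le2R,\ -2R\le y\le R\},\qquad Q=\{|x|\le\eta,\ R\le y\le R+\eta\},$$
$$W=\{|x|\le2L,\ |z|\le L\}.$$
Starting from $K_0$, repeatedly add any disk $\mathbf B(b)$, $b\in\Phi\cap W$, whose uncovered area is less than $a$. The final set $K_\infty$ does not depend on the order, and is increasing in $\Phi$ and in $a$. By Lemma 7, $K_0\subset K$ implies $K_\infty\subset K$.

**Lemma 9 (Growth).** *For $\delta\ge\delta_0$ and $7\le a\le\delta$,*
$$\mathbb P(Q\not\subset K_\infty)\le\exp\big(-c(\delta a^2)^{1/3}\big).$$

*Proof.* Replacing $a$ by $\min(a,10^{-15}R^2)$ changes only $c$. So assume $7\le a\le10^{-15}R^2$. Chords, slopes and concavity below refer to the coordinates $(x,z)$.

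**Step 1: The front.** Let $S$ be the set of stations in $W$ whose disks lie in $K_\infty$. Except with probability $2e^{-\eta^2}$, there is a station with $-\eta\le y\le0$ and $L\le x\le L+\eta$, and another in the mirror image of this square. Assume so. Both stations belong to $S$, as their disks lie in $K_0$.

Let $z=\psi(x)$ be the upper boundary of the convex hull of $S$. It is a concave polygonal line in $W$, defined at least on $[-L,L]$, and
$$\psi(\pm L)\ge-m_0,\qquad m_0=\eta+\kappa(L+\eta)^2/2.$$

Let $I=[-0.015R,0.015R]$ and $g(t)=R-\sqrt{R^2-t^2}$. For $P\in W$ and $x\in I$, the top of $\mathbf B(P)$ is at
$$y=\phi_P(x)=R+z_P+\kappa x_P^2/2-g(x-x_P).$$
Points of $W$ have $|y|\le1.001L$. Hence $\mathbf B(P)\setminus K_0$ is exactly the *cap* $\{x\in I,\ R<y\le\phi_P(x)\}$.

For $|t|\le0.02R$ we have $1/R\le g''(t)\le\kappa$. So $\kappa x_P^2/2-g(x-x_P)$ is convex in $x_P$. Take $P_-,b,P_+\in W$ with abscissae $x_b-u,\ x_b,\ x_b+v$, where $u,v>0$. Let $b$ lie at height $\zeta\ge0$ above the chord $P_-P_+$. Convexity gives
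$$\frac{v}{u+v}(\phi_b-\phi_{P_-})+\frac{u}{u+v}(\phi_b-\phi_{P_+})\le\zeta\quad\text{on }I.\tag{6}$$

Taking $\zeta=0$ shows that the cap of *every* point on the graph of $\psi$ lies in $K_\infty$. If $\psi(0)\ge2\eta$, this gives $Q\subset K_\infty$. From now on suppose that $\psi(0)<2\eta$.

**Step 2: A region without stations.** Let $P_\pm$ be any two points on the graph of $\psi$, and let $b$ be as in (6). The function $\phi_b-\phi_{P_-}$ has derivative at least $u/R$ on $I$. Suppose that both differences in (6) exceed $t$ at two points $x_1<x_2$. Then (6), applied at $x_2$, gives
$$\zeta>t+\frac{uv}{u+v}\cdot\frac{x_2-x_1}{R}.$$
So the set where both differences exceed $t$ has length at most $(\zeta-t)R(u+v)/(uv)$, and is empty for $t\ge\zeta$. Integrating over $t\in(0,\zeta)$,
$$|\mathbf B(b)\setminus K_\infty|\le\frac{\zeta^2R(u+v)}{2uv}.\tag{7}$$

Write $\ell=u+v$. The right side of (7) is less than $a$ on the *half-ellipse* $0<\zeta<\sqrt{2auv/(R\ell)}$ over the chord. This half-ellipse has area $\beta\ell^{3/2}$, where
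$$\beta^2=\frac{\pi^2a}{32R}.$$

By concavity, $\psi\le6\eta+2m_0\le1.002L^2/R<L/2$ throughout. Each half-ellipse has height at most $\sqrt{2aL/R}<L/2$, so it lies in $W$. A station in it therefore belongs to $S$. Consequently, *no station lies both in a half-ellipse and strictly above the graph of $\psi$.*

**Step 3: A chain that turns little.** Put $\kappa'=1.005/R$. We have
$$\int_0^L\big(\psi'(-t)-\psi'(t)\big)\,dt=2\psi(0)-\psi(L)-\psi(-L)\le1.002\,L^2/R.$$
The integrand is nonnegative, and $\int_{L/20}^L2\kappa't\,dt>1.002L^2/R$. So there is $t\in(L/20,L)$ such that $\psi$ is differentiable at $\pm t$ and $\psi'(-t)-\psi'(t)\le2\kappa't$.

The edges of $\psi$ that meet $[-t,t]$ form a concave chain of stations $P_0,\dots,P_N\in W$, with $N\ge1$. Let $\ell_1,\dots,\ell_N$ be the horizontal lengths of its edges. Let $\sigma_i>0$ be the drop in slope from edge $i-1$ to edge $i$. Then
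$$w:=\sum_{i=1}^N\ell_i\ge L/10,\qquad\sum_{i=2}^N\sigma_i\le\kappa'w.\tag{8}$$

Let $Z$ be the set of points that lie strictly above the chain and in the half-ellipse over some chord joining two points of the chain. The set $Z$ is determined by $P_0,\dots,P_N$, and by Step 2 it contains no station.

We bound $|Z|$ in two ways. The half-ellipses over the edges are disjoint, so
$$|Z|\ge\beta\sum_i\ell_i^{3/2}.\tag{9}$$

Next, let $\ell_0=(\beta/\kappa')^{2/3}$, so that $\ell_0\le(aR)^{1/3}\le L/10\le w$. Cut the chain into pieces of equal horizontal length $\ell\in[\ell_0/2,\ell_0]$. If the slope drops by $\sigma$ within a piece, the area between that piece and its chord is at most $\sigma\ell^2/8$. The piece therefore contributes at least $\beta\ell^{3/2}-\sigma\ell^2/8$ to $|Z|$. Summing and using (8),
$$|Z|\ge w\big(\beta\ell^{1/2}-\kappa'\ell^2/8\big)\ge\tfrac12w\beta\ell_0^{1/2}\ge c(\delta a^2)^{1/3}.\tag{10}$$

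**Step 4: Counting chains.** By the Mecke formula, the probability that such a chain exists is at most
$$\sum_{N\ge1}\int e^{-|Z|}\,dP_0\cdots dP_N,$$
where the integral is over concave chains in $W$ that satisfy (8). Put $\beta_1=0.999\beta$ and $\theta=\frac23\beta_1^{2/3}$. Take (9) with weight $0.999$ and (10) with weight $0.001$. Multiply by $\exp(\theta w-\theta\sum_i\sigma_i/\kappa')$, which is at least one by (8). This gives
$$e^{-|Z|}\le e^{-c(\delta a^2)^{1/3}}\prod_{i=1}^Ne^{\theta\ell_i-\beta_1\ell_i^{3/2}}\prod_{i=2}^Ne^{-\theta\sigma_i/\kappa'}.$$

The factor containing $\ell_1$ is at most $2$, so $P_0$ and $P_1$ contribute at most $2|W|^2\le2\delta^2$. For $i\ge2$, given the earlier vertices, $dP_i=\ell_i\,d\ell_i\,d\sigma_i$. Each further vertex thus contributes at most
$$\frac{\kappa'}{\theta}\int_0^\infty\ell\,e^{\theta\ell-\beta_1\ell^{3/2}}d\ell=\frac{\kappa'}{\beta_1^2}\sum_{k\ge0}t_k,\qquad t_k=\frac{(2/3)^k}{k!}\,\Gamma\Big(\frac{2k+4}{3}\Big).$$

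The terms $t_0,\dots,t_5$ are at most $0.8930$, $0.6667$, $0.3344$, $0.1372$, $0.0494$, $0.0162$. For $k\ge3$,
$$\frac{t_{k+3}}{t_k}=\frac{16(2k+7)}{243(k+1)(k+3)}\le0.036.$$
Hence $\sum_kt_k<2.11$. Since $a\ge7$, we have $\beta_1^2\ge2.154/R$. The contribution per vertex is therefore at most $1.005\cdot2.11/2.154<0.99$.

Summing over $N$,
$$\mathbb P(Q\not\subset K_\infty)\le2e^{-\eta^2}+200\,\delta^2e^{-c(\delta a^2)^{1/3}}.$$
As $\eta^2\ge c\delta$ and $\delta^{1/3}\le(\delta a^2)^{1/3}\le\delta$, the lemma follows for large $\delta_0$. ∎

**Completion of the proof.** Let $R_1=5R^2/\eta$. For any direction, the disk $\mathbf B(v,R_1)$ contains a rigid copy of $K_0$ whose top edge is perpendicular to that direction, with its midpoint at distance $R_1-\eta/2$ from $v$. The associated copies of $Q$, for a fixed finite set of directions, cover $\mathbf B(v,R_1+\eta/2)\setminus\mathbf B(v,R_1)$. The number of directions is an absolute constant.

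Call a site $v\in(\eta/2)\mathbb Z^2$ *good* if $Q\subset K_\infty$ holds for all these copies, and *bad* otherwise. Call $v$ *reached* if $\mathbf B(v,R_1)\subset K$. If a good site is reached, so are its four neighbors. By Lemma 9, a site is bad with probability $\xi\le C\exp(-c(\delta a^2)^{1/3})$.

Goodness of $v$ is an increasing event determined by $\Phi\cap\mathbf B(v,R_1)$, and $R_1/\eta$ is an absolute constant. So any $k$ given sites are all bad with probability at most $\xi^{k/C}$.

If the origin is not in an infinite cluster of good sites, then it is bad, or it is surrounded by a circuit of bad sites with diagonal steps allowed. There are at most $k8^k$ such circuits of length $k$. For large $\delta_0$, this event therefore has probability at most $\xi^c<1$. The same count shows that almost surely there is no infinite path of bad sites. Hence every bounded set is surrounded by a good circuit, and the infinite good cluster is unique.

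By Lemma 8 and the Harris–FKG inequality, with positive probability the origin is both reached and in the infinite good cluster. By ergodicity, almost surely some site of that cluster is reached, and then all of its sites are. Thus $\mathbb P(0\notin K)\le\xi^c$. Since $(\delta a^2)^{1/3}=\delta\omega^{-2/3}$, part (a) follows from (5). ∎

### D. Proof of Theorem 5(b)

Let
$$C_1=\max\Big\{1,\frac{128}{H^\star\Lambda'(1/2)}\Big\},\qquad t=\Big(\frac{C_1(1+\ln\omega)}{\omega}\Big)^{2/3}.$$
It suffices to show that $\mathrm{PLR}\ge\Lambda(1/2)e^{-4\delta t}$. If $t>1$, this follows from $\mathrm{PLR}\ge e^{-\delta}$. So let $t\le1$.

With probability at least $e^{-4\delta t}$, no station satisfies $(2-t)R<|b|\le2R$. On this event we verify (2) with $D=\mathbf B(0)$, $p=1/2$ and $\Psi=\Phi\cap\mathbf B(0,(2-t)R)$. The disks of all other stations miss $D$.

Divide the ring $(1-t/2)R\le|x|\le R$ into $J=\lceil11/\sqrt t\,\rceil\le12/\sqrt t$ equal sectors. Each has area at least $\delta t^{3/2}/16$.

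For $b\in\Psi$, put $b'=(2-t)R\,b/|b|$ and take the sector in the direction of $b$. Every point $x$ of this sector satisfies
$$|x-b'|^2\le(1-t/2)^2R^2+2R^2(2\pi/J)^2\le\Big(1-\frac{3t}{4}+\frac{8\pi^2t}{121}\Big)R^2\le R^2.$$
Also $|x|\le R$, and $b$ lies on the segment from $0$ to $b'$. Hence $\mathbf B(b)$ contains the whole sector.

Since $\delta G=\omega H^\star$, the mean number of points of $\Pi$ in a sector is
$$\mu\ge\omega H^\star\Lambda'(1/2)\,t^{3/2}/16\ge8(1+\ln\omega).$$
The probability that some sector holds fewer than two points is at most
$$1.22\,Je^{-\mu/2}\le15\,\omega^{1/3}e^{-4}\omega^{-4}<1/2.$$
So (2) holds, and by Lemma 2 the tagged user is lost with conditional probability at least $\Lambda(1/2)$. This proves part (b), with $C_\Lambda=4C_1^{2/3}$. ∎
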